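\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\BigCone}{Big}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\MovC}{\overline{Mov}}
\DeclareMathOperator{\EffC}{\overline{Eff}}

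\numberwithin{equation}{section}

\title[An elementary computation of the numerical dimension]{An elementary computation of the numerical dimension on Calabi-Yau varieties of Picard number 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoff and Stenger proved that the boundary rays of the movable cone have numerical dimension $\kappa_\sigma=\frac32$ on every smooth Calabi-Yau threefold with Picard number $2$ and infinitely many birational automorphisms. We give a short proof, valid in every dimension, which uses neither the Cone conjecture, nor flops, nor Kawamata-Viehweg vanishing.
\end{abstract}

\maketitle

\section{Introduction}

The growth of the linear systems $|mD|$ on a projective variety is not determined by the numerical class of the divisor $D$. Nakayama obtained a growth rate which does depend only on this class by twisting with a fixed ample divisor.

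\begin{definition}[{\cite[Chapter V]{Nak04}, \cite{Les22}}]\label{defKappa}
Let $D$ be an $\RR$-divisor on a smooth projective variety $X$. Consider the real numbers $\ell$ for which
$$
\limsup_{m\to\infty}\frac{h^0(X,\lfloor mD\rfloor+A)}{m^\ell}>0
$$
holds for at least one ample divisor $A$. The \emph{numerical dimension} $\kappa_\sigma(X,D)$ is their supremum.
\end{definition}

\begin{remark}
Nakayama allows only integers $\ell$, and the real version above is Lesieutre's $\kappa_\sigma^{\RR}$. In all cases treated here the supremum is a maximum.
\end{remark}

Lesieutre \cite{Les22} discovered that this invariant takes the value $\frac32$ on a Calabi-Yau threefold constructed by Oguiso \cite[Section 6]{Og14}. Hoff and Stenger \cite{HS21} then proved the following theorem for $n=3$. Jiang and Wang \cite{JW22} extended it to all dimensions, and also to singular varieties, which we do not consider. The purpose of this note is to give a simpler proof.

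\begin{maintheorem}
Let $X$ be a smooth Calabi-Yau variety of dimension $n$ with $\rho(X)=2$ and $\Bir(X)$ infinite. Then $\kappa_\sigma(X,D)=\frac n2$ for every $\RR$-divisor $D$ whose class spans a boundary ray of the movable cone $\MovC(X)$. In particular, $\kappa_\sigma(X,D)=\frac32$ if $X$ is a threefold.
\end{maintheorem}

As in \cite[Theorem 3.8]{HS21}, we prove the stronger statement that for sufficiently ample $A$ and all large $m$, the number $h^0(X,\lfloor mD\rfloor+A)$ lies between two positive multiples of $m^{n/2}$ (Theorem \ref{growth}).

The earlier proofs count the sections of a divisor after making it nef. In Lesieutre's example a birational automorphism achieves this. In general one has to change the model. Hoff and Stenger start from the Cone conjecture in Picard number $2$, proved in \cite{LP13}, and use flops to cover a fundamental domain by the nef cones of finitely many minimal models. On each model they apply Riemann-Roch, Kawamata-Viehweg vanishing and Miyaoka's theorem on $c_2$. Jiang and Wang use a similar covering to estimate volumes. They then pass from volumes to sections by means of Koll\'ar's effective base point free theorem, a non-vanishing theorem of Birkar and an inequality from \cite{CP21}.

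Our proof stays on $X$ and has two steps. A suitable power of one birational automorphism moves the class of $\lfloor mD\rfloor+A$ into $\sqrt m\,K$, where $K$ is a fixed compact rectangle in the big cone. On the other hand, for any compact subset $K$ of the big cone and $t\gg0$, a divisor with class in $tK$ is squeezed between two multiples of a very ample divisor, both of size comparable to $t$ (Lemma \ref{squeeze}). It therefore has about $t^n$ sections, whether or not it is nef. Taking $t=\sqrt m$ gives the theorem.

The first step is Lesieutre's idea (see the heuristic in \cite[Section 3]{Les22}), and it also underlies \cite{HS21} and \cite{JW22}. The existence of the birational automorphism is known from \cite{Og14} and \cite{LP13}; we include the short argument. Lemma \ref{squeeze} rests on the rounding trick from the usual proof of Gordan's lemma and may well be familiar to experts. Our contribution is the observation that this coarse estimate replaces all of the birational geometry listed above.

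Section \ref{examples} is not needed for the proof. Besides examples, it contains a version of the argument for eigendivisors in arbitrary Picard number.

\section{Preliminaries and notation}

We work over $\CC$. Divisors have integer coefficients unless they are called $\RR$-divisors. We write $\sim$ for linear and $\equiv$ for numerical equivalence, and we use the same letter for a divisor and its class.

\begin{assumption}\label{setting}
Except where other hypotheses are given, $X$ is a smooth projective variety of dimension $n$ which is Calabi-Yau, meaning that $K_X\sim0$ and $H^1(X,\cO_X)=0$. Its Picard number is $\rho(X)=2$, and its birational automorphism group $\Bir(X)$ is infinite.
\end{assumption}

\subsection*{Cones of divisors}

In this subsection $X$ is any smooth projective variety. Let $N^1(X)$ be the lattice of divisors modulo numerical equivalence, and let $\Eff(X)\subset N^1(X)_\RR$ be the convex cone spanned by the effective divisors. Its interior is the big cone $\BigCone(X)$. Its closure is the pseudoeffective cone $\EffC(X)$, which contains no line. The closed convex cone spanned by the movable divisors is $\MovC(X)$. Its interior $\Mov(X)$ contains the ample cone and is contained in $\BigCone(X)$. We use two further standard facts.

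\begin{enumerate}
\item[(a)] If $H^1(X,\cO_X)=0$, then $\Pic(X)$ is finitely generated and $N^1(X)$ is its quotient by the torsion subgroup. Hence, up to linear equivalence, only finitely many divisors have their class in a given bounded subset of $N^1(X)_\RR$.
\item[(b)] Let $f\in\Bir(X)$ be an isomorphism in codimension $1$. Then $f^*$ is an automorphism of $\Pic(X)$ and of $N^1(X)$, it preserves $\Eff(X)$ and $\MovC(X)$, and $h^0(X,f^*L)=h^0(X,L)$ for all divisors $L$. If $K_X\sim0$, then every $f\in\Bir(X)$ is an isomorphism in codimension $1$ (see \cite[Corollary 3.54]{KM98}).
\end{enumerate}

\subsection*{The action on the movable cone}

Under Assumption \ref{setting}, the cone $\MovC(X)$ has two boundary rays. Let $R_1,R_2$ be any generators of these rays, in either order. They form a basis of $N^1(X)_\RR$, and
\begin{equation}\label{quadrant}
\Mov(X)=\{xR_1+yR_2\mid x,y>0\}\subseteq\BigCone(X).
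\end{equation}

\begin{lemma}[{see \cite[Proposition 2.4]{Og14}, \cite[Section 3]{LP13}}]\label{hyperbolic}
There exist $f\in\Bir(X)$ and $\lambda>1$ such that $f^*R_1=\lambda^{-1}R_1$ and $f^*R_2=\lambda R_2$.
\end{lemma}

\begin{proof}
We first check that the kernel $G$ of the action of $\Bir(X)$ on $N^1(X)$ is finite. Multiplying a very ample divisor by the order of the torsion subgroup of $\Pic(X)$, we obtain a very ample divisor $H$ with $g^*H\sim H$ for all $g\in G$. If we embed $X$ by $|H|$, then $G$ lies in the linear algebraic group of projective transformations preserving $X$. This group is finite, since its Lie algebra injects into $H^0(X,T_X)$, and
$$
h^0(X,T_X)=h^0(X,\Omega_X^{n-1})=h^{n-1}(X,\cO_X)=h^1(X,\cO_X)=0
$$
by $K_X\sim0$, Hodge symmetry and Serre duality.

The subgroup of $\Bir(X)$ preserving each of the two rays has index at most $2$. It is therefore infinite and contains some $f\notin G$. In the basis $R_1,R_2$, the map $f^*$ is diagonal with positive entries, not both equal to $1$. Their product is $1$ because $f^*$ is an automorphism of a lattice. So either $f$ or $f^{-1}$ is as required.
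\end{proof}

\section{Computing the numerical dimension}

The only estimate we need holds for any Picard number and any canonical class.

\begin{lemma}\label{squeeze}
Let $X$ be a smooth projective variety of dimension $n$ with $H^1(X,\cO_X)=0$, and let $K\subset\BigCone(X)$ be compact. There are constants $C_1,C_2,t_0>0$ such that
$$
C_1t^n<h^0(X,L)<C_2t^n
$$
for every real number $t\geq t_0$ and every divisor $L$ with class in $tK$.
\end{lemma}

\begin{proof}
Fix an effective very ample divisor $H$. For small $\varepsilon>0$, the compact sets $K-\varepsilon H$ and $H-\varepsilon K$ lie in the interior of $\Eff(X)$, so they are covered by finitely many simplices with vertices in $\Eff(X)$. Hence both sets lie in the convex cone $\Sigma$ spanned by finitely many effective divisors $E_1,\dots,E_r$, and we may assume $E_1=H$.

We claim that there is an integer $N$ such that
\begin{equation}\label{nonvanishing}
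H^0(X,M+NH)\neq0\quad\text{for every divisor $M$ with class in $\Sigma$.}
\end{equation}
Indeed, write $M\equiv\sum a_iE_i$ with real $a_i\geq0$, and put $F=M-\sum\lfloor a_i\rfloor E_i$. The class of $F$ lies in the bounded set $\sum[0,1]E_i$. By (a), only finitely many $F$ occur up to linear equivalence, so there is a single $N$ for which every $F+NH$ has a nonzero section. Since $M-F$ is effective, the claim follows.

Now let $L\equiv t\xi$ with $\xi\in K$ and $t>0$. The classes of the divisors
$$
L-\lfloor\varepsilon t\rfloor H\qquad\text{and}\qquad\lceil t/\varepsilon\rceil H-L
$$
are obtained from $t(\xi-\varepsilon H)$ and $\frac t\varepsilon(H-\varepsilon\xi)$ by adding nonnegative multiples of $H$. Thus they lie in $\Sigma$. Multiplication by the sections provided by \eqref{nonvanishing} gives
$$
h^0\bigl(X,(\lfloor\varepsilon t\rfloor-N)H\bigr)\leq h^0(X,L)\leq h^0\bigl(X,(\lceil t/\varepsilon\rceil+N)H\bigr).
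$$
This proves the lemma, because for large $s$ the function $h^0(X,sH)$ is the Hilbert polynomial of $X$, which has degree $n$.
\end{proof}

We return to Assumption \ref{setting}. Let $D$ be an $\RR$-divisor spanning a boundary ray of $\MovC(X)$. We take its class as $R_1$ and fix a generator $R_2$ of the other ray. The $\RR$-divisors $mD-\lfloor mD\rfloor$ are supported on the finitely many components of $D$ and have coefficients in $[0,1)$. So there is a constant $e$, independent of $m$, which bounds the absolute values of their coordinates in the basis $R_1,R_2$.

\begin{theorem}[$\Rightarrow$ Main Theorem]\label{growth}
Let $X$, $D$ and $e$ be as above, and let $A\equiv b_1R_1+b_2R_2$ be a divisor with $b_2>e$. Then there are constants $C_1,C_2>0$ with
$$
C_1m^{n/2}<h^0(X,\lfloor mD\rfloor+A)<C_2m^{n/2}\qquad\text{for all }m\gg0.
$$
Consequently, $\kappa_\sigma(X,D)=\frac n2$.
\end{theorem}

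\begin{proof}
Write $\lfloor mD\rfloor+A\equiv x_mR_1+y_mR_2$. For large $m$ we have
$$
\tfrac m2\leq x_m\leq2m\qquad\text{and}\qquad b_2-e\leq y_m\leq b_2+e.
$$
Take $f$ and $\lambda$ from Lemma \ref{hyperbolic}, and let $k$ be the integer with $\sqrt m\leq\lambda^k<\lambda\sqrt m$. The divisor
$$
L_m=(f^k)^*(\lfloor mD\rfloor+A)\equiv\lambda^{-k}x_mR_1+\lambda^ky_mR_2
$$
has its class in $\sqrt m\,K$, where
$$
K=\left\{xR_1+yR_2\ \middle|\ \tfrac1{2\lambda}\leq x\leq2,\ \ b_2-e\leq y\leq\lambda(b_2+e)\right\}.
$$
This compact rectangle does not depend on $m$, and it lies in $\BigCone(X)$ by \eqref{quadrant}. By (b) we have $h^0(X,\lfloor mD\rfloor+A)=h^0(X,L_m)$, so the inequalities follow from Lemma \ref{squeeze} with $t=\sqrt m$.

Finally, let $A'$ be any ample divisor and let $H$ be very ample. Both coordinates of $H$ are positive, so the inequalities apply to the ample divisor $A=A'+jH$ for large $j$. The lower bound shows that $\ell=\frac n2$ occurs in Definition \ref{defKappa}. Since $h^0(X,\lfloor mD\rfloor+A')\leq h^0(X,\lfloor mD\rfloor+A)$ and $A'$ was arbitrary, the upper bound shows that no larger $\ell$ occurs.
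\end{proof}

\begin{remark}
The minimal models in \cite{HS21} yield more than the theorem requires. For instance, \cite[Corollary 3.5]{HS21} implies that on a threefold every divisor in $\Mov(X)$ has a nonzero section. Lemma \ref{squeeze} says nothing about small $t$ and does not recover this.
\end{remark}

\section{Examples}\label{examples}

Several threefolds satisfying Assumption \ref{setting} are described in \cite[Section 4]{HS21}. The following known family gives examples in every dimension $n\geq3$.

\begin{example}[{\cite[Section 4]{LP13}, see also \cite[Section 1]{JW22}}]
Let $X\subset\PP^n\times\PP^n$ be cut out by $n-1$ general forms of bidegree $(1,1)$ and one of bidegree $(2,2)$. Both projections have degree $2$. The product of the two covering involutions acts on $N^1(X)$ with eigenvalues $2n^2-1\pm2n\sqrt{n^2-1}$, and this product or its inverse can serve as $f$ in Lemma \ref{hyperbolic}. The case $n=3$ is the threefold studied by Lesieutre.
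\end{example}

The hypothesis $\rho(X)=2$ served to produce two eigenvectors with big sum. Whenever such a pair is given, the same argument applies. The following is a counterpart for sections of Lesieutre's computation of volumes in \cite[Lemma 9]{Les22}.

\begin{proposition}\label{higher}
Let $X$ be a smooth projective variety of dimension $n$ with $H^1(X,\cO_X)=0$, and let $f\in\Bir(X)$ be an isomorphism in codimension $1$. Let $D,D'$ be pseudoeffective $\RR$-divisors such that $B=D+D'$ is big, $f^*D\equiv\lambda^{-1}D$ and $f^*D'\equiv\mu D'$, where $\lambda,\mu>1$. Then
$$
\kappa_\sigma(X,D)=n\theta,\qquad\text{where }\ \theta=\frac{\log\mu}{\log\lambda+\log\mu}.
$$
\end{proposition}

\begin{proof}
Write $\xi\preceq\eta$ if $\eta-\xi\in\EffC(X)$. This order is preserved by $f^*$. Let $A$ be an ample divisor. As in the proof of Theorem \ref{growth}, we are free to add a large multiple of a very ample divisor to $A$. Since the classes $mD-\lfloor mD\rfloor$ are bounded and $B$ is big, we may therefore assume that for some $c\geq1$ and all $m\geq1$,
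$$
mD+B\preceq\lfloor mD\rfloor+A\preceq mD+cB.
$$
Choose the integer $k$ with $(\lambda\mu)^k\leq m<(\lambda\mu)^{k+1}$ and put $t=\mu^k$. Then $t\leq m\lambda^{-k}<\lambda\mu t$ and $m^\theta/\mu<t\leq m^\theta$. Applying $(f^k)^*$ gives
\begin{align*}
tB\preceq(m+1)\lambda^{-k}D+tD'&\preceq(f^k)^*(\lfloor mD\rfloor+A)\\
&\preceq(m+c)\lambda^{-k}D+ctD'\preceq(1+c)\lambda\mu tB.
\end{align*}
The set $K=\{\xi\mid B\preceq\xi\preceq(1+c)\lambda\mu B\}$ consists of big classes, and it is compact because the closed cone $\EffC(X)$ contains no line. By (b) and Lemma \ref{squeeze}, the number $h^0(X,\lfloor mD\rfloor+A)$ lies between two positive multiples of $m^{n\theta}$ for all large $m$.
\end{proof}

\begin{example}
We test the formula on a Calabi-Yau threefold with $\lambda\neq\mu$, using the construction studied in \cite{OT15}. Let $\omega$ be a primitive third root of unity, let $T=(\CC/\ZZ[\omega])^3$, and let $X$ be the blow-up of $T/\langle\omega\rangle$ in its $27$ singular points. The companion matrix of $z^3-z-1$ induces an automorphism $f$ of $X$. Its eigenvalues are a real number $\alpha>1$ and two complex numbers of absolute value $\alpha^{-1/2}$. Let $u_1,u_2,u_3$ be linear coordinates on $\CC^3$ which diagonalize it, in this order.

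The Hermitian forms $|u_2|^2+|u_3|^2$ and $|u_1|^2$ define $\omega$-invariant nef classes on $T$ with ample sum. They induce nef classes $D$ and $D'$ on $X$ with big sum, for which $\lambda=\alpha$ and $\mu=\alpha^2$. Applying Proposition \ref{higher} to $f$ and to $f^{-1}$, we find $\kappa_\sigma(X,D)=2$ and $\kappa_\sigma(X,D')=1$. These are the ranks of the two forms, as expected for nef classes.
\end{example}

\begin{thebibliography}{Ogu14}

\bibitem[CP21]{CP21}
Sung Rak Choi and Jinhyung Park, \emph{Comparing numerical Iitaka dimensions again}, arXiv:2111.00934, 2021.

\bibitem[HS21]{HS21}
Michael Hoff and Isabel Stenger, \emph{On the numerical dimension of Calabi-Yau 3-folds of Picard number 2}, arXiv:2111.13521, 2021.

\bibitem[JW22]{JW22}
Chen Jiang and Long Wang, \emph{On numerical dimensions of Calabi-Yau varieties}, arXiv:2208.00654, 2022.

\bibitem[KM98]{KM98}
J\'anos Koll\'ar and Shigefumi Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

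\bibitem[Les22]{Les22}
John Lesieutre, \emph{Notions of numerical Iitaka dimension do not coincide}, J. Algebraic Geom. \textbf{31} (2022), 113--126.

\bibitem[LP13]{LP13}
Vladimir Lazi\'c and Thomas Peternell, \emph{On the cone conjecture for Calabi-Yau manifolds with Picard number two}, Math. Res. Lett. \textbf{20} (2013), no.~6, 1103--1113.

\bibitem[Nak04]{Nak04}
Noboru Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs, vol.~14, Mathematical Society of Japan, Tokyo, 2004.

\bibitem[Ogu14]{Og14}
Keiji Oguiso, \emph{Automorphism groups of Calabi-Yau manifolds of Picard number 2}, J. Algebraic Geom. \textbf{23} (2014), no.~4, 775--795.

\bibitem[OT15]{OT15}
Keiji Oguiso and Tuyen Trung Truong, \emph{Explicit examples of rational and Calabi-Yau threefolds with primitive automorphisms of positive entropy}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 361--385.

\end{thebibliography}

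\end{document}
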